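\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}
\title{Cubic identities in deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which identities of degree three can replace associativity in a star product. Alternative, one-sided alternative, left-symmetric, right-symmetric and anti-flexible star products are all associative, with no assumption on the bivector or on the higher order terms. More generally, any linear relation between associators that does not follow from flexibility and Lie-admissibility forces associativity on the support of the bivector. If the bracket violates the Jacobi identity, every cubic identity of a star product also holds for the two-term product $fg+\lambda\{f,g\}$. If the bracket is moreover non-degenerate and the manifold is connected, every flexible star product is equivalent to a two-term product with a formal bivector.
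\end{abstract}

\section{Introduction}\label{sec:intro}
A star product deforms the pointwise multiplication of functions in the direction of a bivector field $P$ \cite{BFFLS}. It can be associative only if the bracket defined by $P$ obeys the Jacobi identity. Brackets that violate this identity describe charges in the field of magnetic monopoles \cite{Jackiw} and strings in non-geometric backgrounds \cite{Lust,MSS}. One would like to know which weaker identities their quantizations can satisfy.

Most attention has gone to alternativity. Kupriyanov \cite{Kup} showed that it implies the Malcev identity for the bracket, and Bojowald, Brahma, B\"uy\"uk\c{c}am and Strobl \cite{BBBS} excluded it for monopole star products. Vassilevich and Oliveira \cite[Theorem 5]{VO} proved that an alternative star product is associative if either $P$ is non-zero on a dense set, or the coefficients of the product are local polynomials in $P$ and its derivatives. They extended this to right alternative products, and observed that the two-term product $fg+\lambda\{f,g\}$ is always flexible. Later Dotsenko \cite{Dot} proved that the identities of two-term products, which define Kokoris algebras, admit no non-trivial flat deformation in the direction of the bracket. His theorem concerns operads with a prescribed associated graded operad, and does not decide which identities an individual star product can satisfy. Remm \cite{Remm} studied deformations subject to general linear relations between associators, and described the structures that appear in the classical limit. In ring theory, relations of this kind define the associator dependent rings \cite{Kle,KKOR}.

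Here we treat all identities of degree three. Our main result, Theorem \ref{Tmain}, removes both hypotheses of \cite{VO} and replaces alternativity by a much weaker condition. A linear relation between associators either follows from flexibility and Lie-admissibility, or forces associativity on the support of $P$. In the second case associativity holds everywhere, provided that the relation is real and the algebra is third power associative or Lie-admissible. This proviso is met by all the classes named in the abstract. Theorem \ref{Tcubic} shows that, for any single bracket violating the Jacobi identity, the only possible cubic identities are those of Kokoris algebras. No flatness is assumed. Finally, Theorem \ref{Tflex} classifies the flexible quantizations of non-degenerate brackets that violate the Jacobi identity. As in \cite{BBBS}, we extract obstructions from the pentagon identity. We then solve the resulting equations for principal symbols, which may have arbitrary degree and occur at any order in $\lambda$.

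\section{Main definitions}\label{sec:def}
We consider real or complex smooth functions on a manifold $M$ and keep the terminology of \cite{VO}. Any bivector $P$ gives a bracket $\{f,g\}=P(\mathrm{d}f,\mathrm{d}g)$. It is called Poisson-Lie if the Jacobiator $\{f,g,h\}=\cyc\{f,\{g,h\}\}$ vanishes. The support of $P$ is the closure of the set where $P\ne0$. A deformation quantization algebra (DQA) is the space $C^\infty(M)[[\lambda]]$ with a product
\begin{equation}
f\star g=fg+\lambda\{f,g\}+\sum_{r\geq2}\lambda^rC_r(f,g),
\end{equation}
where the $C_r$ are bidifferential operators vanishing on constants. Such a product restricts to open subsets of $M$.

Put $f\circ g=\frac12(f\star g+g\star f)$ and $[f,g]=\frac12(f\star g-g\star f)$, and define
\begin{align*}
A(f,g,h)&=(f\star g)\star h-f\star(g\star h),\\
T(f,g,h)&=(f\circ g)\circ h-f\circ(g\circ h),\\
B(f,g,h)&=[[f,g],h]-[f,[g,h]],\\
L(f,g;h)&=[f\circ g,h]-[f,h]\circ g-f\circ[g,h].
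\end{align*}
We write $A_k$, $T_k$, \dots\ for the coefficients of $\lambda^k$, and $Q_k$ for those of $[\,,]$. For a function of three arguments let $F^*(f,g,h)=F(h,g,f)$. Then
\begin{equation}
A=T+B+L+L^*,\qquad T^*=-T,\qquad B^*=-B. \label{dec}
\end{equation}
The total antisymmetrization of $A$ is $Y(f,g,h)=\frac23\cyc[[f,g],h]$. A DQA is \emph{Lie-admissible} if $Y=0$. It is \emph{third power associative} if $A(f,f,f)=0$, or equivalently $\cyc L=0$. It is \emph{flexible} if $A(f,g,f)=0$, or equivalently $L=0$. The two-term product $fg+\lambda\{f,g\}$ has $T=L=0$, and these two identities define Kokoris algebras.

We shall study the identity
\begin{equation}
\alpha_1A(g,f,f)+\alpha_2A(f,g,f)+\alpha_3A(f,f,g)=0 \label{I}
\end{equation}
with constant $\alpha_i$. For $\alpha_1=\alpha_3$ it follows from flexibility. The linear relations between the six permuted associators of a DQA form an $S_3$-module. A trivial constituent of this module is third power associativity, a sign constituent is Lie-admissibility, and a two-dimensional constituent is generated by the linearization of an identity (\ref{I}). Hence every relation that does not follow from flexibility and Lie-admissibility implies (\ref{I}) with $\alpha_1\neq\alpha_3$.

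Right and left \emph{alternative} algebras correspond to $\alpha=(1,0,0)$ and $(0,0,1)$. An algebra is \emph{left-symmetric}, \emph{right-symmetric} or \emph{anti-flexible} if $A$ is symmetric in its first two, last two or outer arguments. These three classes are Lie-admissible and satisfy (\ref{I}) with $\alpha=(1,-1,0)$, $(0,1,-1)$ and $(1,0,-1)$, respectively.

\section{An identity of degree four}\label{sec:four}
For a number $t$ we use throughout the abbreviations
\[
u=1+t,\qquad v=1-t,\qquad p=1+3t^2,\qquad p'=1-3t^2 .
\]

\begin{lemma}\label{Lnormal}
If (\ref{I}) holds with $\alpha_1\ne\alpha_3$, then
\begin{equation}
A=Y+uL+vL^* \label{N}
\end{equation}
for some $t$, which is real if the $\alpha_i$ are real.
\end{lemma}
\begin{proof}
If $\sum\alpha_i\neq0$, then $A(f,f,f)=0$, and linearization gives (\ref{I}) with $\alpha=(1,1,1)$. We may therefore assume that $\sum\alpha_i=0$ and $\alpha_1-\alpha_3=2$. Now (\ref{I}) reads
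\begin{equation}
u\bigl(A(g,f,f)-A(f,g,f)\bigr)=v\bigl(A(f,f,g)-A(f,g,f)\bigr). \label{I2}
\end{equation}
Since $L$ is symmetric in its first two arguments, $uL+vL^*$ also satisfies (\ref{I2}). So does the difference $F=A-uL-vL^*$. By (\ref{dec}) we have $F^*=-F$, so (\ref{I2}) gives $2F(g,f,f)=0$. Thus $F$ is totally antisymmetric and equals $Y$.
\end{proof}

For a bilinear $C$ and a trilinear $F$ put
\begin{align*}
\Pi(C,F)={}&F(C(f_1,f_2),f_3,f_4)-F(f_1,C(f_2,f_3),f_4)+F(f_1,f_2,C(f_3,f_4))\\
&-C(f_1,F(f_2,f_3,f_4))-C(F(f_1,f_2,f_3),f_4).
\end{align*}
Every algebra satisfies the pentagon identity $\Pi(\star,A)=0$. Under the assumption (\ref{N}) the symmetric product can be eliminated from it. Introduce
\begin{gather*}
N_1(g;f,h)=A(g,f,h)-A(g,h,f),\qquad N_2(g;f,h)=A(f,g,h)-A(h,g,f),\\
N_3(g;f,h)=A(f,h,g)-A(h,f,g),\qquad G=(1-3t)N_1+(1+3t)N_2,\\
H(f,h;g)=(1-3t)A(f,g,h)+(1+3t)A(h,g,f).
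\end{gather*}
Substitution of (\ref{N}) gives $(1-3t)N_2+(1+3t)N_3=-G$ and
\begin{equation}\label{GH}
\begin{split}
G(g;f,h)&=p\bigl(L(g,f;h)-L(g,h;f)\bigr)-12t\,Y(g,f,h),\\
H(f,h;g)&=2p'L(f,g;h)+2pL(h,g;f)+6t\,Y(g,f,h).
\end{split}
\end{equation}

\begin{lemma}\label{Lfour}
An algebra with the identity (\ref{N}) satisfies
\begin{equation}
\cyc\Bigl(G([f_1,g];f_2,f_3)-[f_1,G(g;f_2,f_3)]+H(f_1,[f_2,f_3];g)\Bigr)=0, \label{four}
\end{equation}
where the sum is over cyclic permutations of $f_1,f_2,f_3$.
\end{lemma}
\begin{proof}
Evaluate $\Pi(\star,A)$ on $(f_1,g,f_2,f_3)$ and on $(f_1,f_2,g,f_3)$, and antisymmetrize in the $f_i$. With $N_i(g)$ standing for $N_i(g;f_2,f_3)$, we get
\begin{align*}
&\cyc\bigl(N_1(f_1\star g)+N_2(g\star f_1)-f_1\star N_1(g)-N_2(g)\star f_1+2A(f_1,g,[f_2,f_3])\bigr)=0,\\
&\cyc\bigl(N_2(f_1\star g)+N_3(g\star f_1)-f_1\star N_2(g)-N_3(g)\star f_1+2A([f_2,f_3],g,f_1)\bigr)=0.
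\end{align*}
Multiply these equations by $1-3t$ and $1+3t$, respectively, and add them. The result is twice (\ref{four}).
\end{proof}

\section{Equations for the symbols}\label{sec:sym}
In a coordinate chart, the symbol of a polydifferential operator at a point is the polynomial obtained by replacing each derivative of the $i$th argument by the corresponding component of a covector $\xi_i\in V=\mathbb{C}^n$. The order of the operator on an open set is the largest total degree of its symbol there. The homogeneous part of this degree is the principal symbol. Our operators vanish on constants, so their symbols vanish when any $\xi_i=0$. All cochains in this section are polynomials with this property.

The Hochschild differential acts on symbols by
\begin{align*}
\delta c&=c(\xi_1+\xi_2,\xi_3)-c(\xi_1,\xi_2+\xi_3)+c(\xi_1,\xi_2)-c(\xi_2,\xi_3),\\
\delta a&=a(\xi_1+\xi_2,\xi_3,\xi_4)-a(\xi_1,\xi_2+\xi_3,\xi_4)+a(\xi_1,\xi_2,\xi_3+\xi_4)\\
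&\qquad-a(\xi_2,\xi_3,\xi_4)-a(\xi_1,\xi_2,\xi_3).
\end{align*}
We use the Hochschild--Kostant--Rosenberg theorem \cite{HKR,GR}: every cocycle, polynomial or polydifferential, is the sum of a coboundary and a multivector. For polynomials, a multivector is an antisymmetric multilinear form.

Let $W_t$ be the space of cochains
\[
a=J+u\ell+v\ell^*,
\]
where $J$ is totally antisymmetric and $\ell(\xi_1,\xi_2;\xi_3)$ is symmetric in $\xi_1,\xi_2$. Both $J$ and $\ell$ are linear combinations of permutations of $a$, and $a$ satisfies (\ref{I2}). Define $G$ and $H$ for $a$ as we did for $A$, so that (\ref{GH}) holds with $\ell,J$ in place of $L,Y$. For an antisymmetric 2-cochain $b$, the principal part of (\ref{four}) is
\begin{align*}
\Psi(b,a)=\cyc\Bigl(&b(\xi_1,z)\,G(\xi_1+z;\xi_2,\xi_3)-b(\xi_1,z+\xi_2+\xi_3)\,G(z;\xi_2,\xi_3)\\
&+b(\xi_2,\xi_3)\,H(\xi_1,\xi_2+\xi_3;z)\Bigr).
\end{align*}
For an antisymmetric 2-cochain $q$ put
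\[
\ell_q(\xi_1,\xi_2;\xi_3)=q(\xi_1+\xi_2,\xi_3)-q(\xi_1,\xi_3)-q(\xi_2,\xi_3).
\]
This vanishes only if $q$ is bilinear. If $q$ is homogeneous, we denote by $D(\xi,y)$ the part of $q(\xi,y)$ of highest degree in $\xi$, and by $r$ and $s$ the degrees of $D$ in $\xi$ and $y$. Thus $\ell_q\neq0$ exactly when $r\geq2$. We write $\partial_x$ for the derivative in the first argument of $D$ in the direction $x$. Then $\ell_q(\xi,x;y)$ has degree $r-1$ in $\xi$, with leading part $\partial_xD(\xi,y)$.

\begin{lemma}\label{Lcoc}
If $a\in W_t$ is a homogeneous cocycle, then $J$ is trilinear and $\ell=\ell_q$ for a homogeneous $q$. If $t\neq0$, then $\ell$ is linear in its third argument.
\end{lemma}
\begin{proof}
Write $a=J_0+\delta c+\delta q$ with a trivector $J_0$, a symmetric $c$ and an antisymmetric $q$. Coboundaries have zero antisymmetrization, so $J=J_0$. Since $(\delta c)^*=-\delta c$ and $\delta q=\ell_q+\ell_q^*$, we get $\ell=\ell_q$ and $\delta c=t(\ell-\ell^*)$. For $t\neq0$ it follows that $\ell$ is itself a cocycle. But $\delta\ell_q=\ell_q(\xi_1,\xi_2;\xi_3+\xi_4)-\ell_q(\xi_1,\xi_2;\xi_3)-\ell_q(\xi_1,\xi_2;\xi_4)$.
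\end{proof}

We record two consequences of $\Psi(b,a)=0$. Let $\varphi(y)$ be the part of $b(\xi,y)$ of highest degree in $\xi$. Let $R$ be the highest degree of $a$ in a single argument, and let a hat denote the part of degree $R$ in $\xi$. Take $(\xi_1,\xi_2,\xi_3)=(\xi,x,y)$. The terms of highest degree in $\xi$ give
\begin{equation}
\varphi(z)\,\hat G(\xi;x,y)+\varphi(x)K(z,y)-\varphi(y)K(z,x)=0, \label{top}
\end{equation}
where $K(z,x)=\hat G(z;x,\xi)+\hat H(x,\xi;z)$. Put $e(x,y)=\hat\ell(\xi,x;y)$, $e'(x,y)=\hat\ell(x,y;\xi)$ and $j(x,y)=\hat J(\xi,x,y)$. Then (\ref{GH}) yields
\[
\hat G(\xi;x,y)=p\bigl(e(x,y)-e(y,x)\bigr)-12t\,j(x,y),\qquad K=pe+3(1-t^2)e'-6tj .
\]

Next, let $V$ be a plane with area form $\omega$. Suppose that $J=0$ and $\ell=\ell_q$, with $D=\psi(\xi)\omega(\xi,y)$ and $r\geq2$. Suppose also that $\varphi(y)$ is $\omega(\xi,y)$ times a non-zero polynomial in $\xi$. Then $R=r-1$ and $e(x,y)=\partial_xD(\xi,y)$, so that
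\begin{equation}
e(\xi,y)=r\psi\,\omega(\xi,y),\qquad e(y,\xi)=-\psi\,\omega(\xi,y). \label{ee}
\end{equation}
At $x=\xi$, equation (\ref{top}) becomes
\begin{equation}
p(r+2)\,\psi\,\omega(\xi,z)=3(1-t^2)\,e'(z,\xi). \label{top2}
\end{equation}

In the rest of this section $\omega$ is a non-zero antisymmetric bilinear form on $V$, and
\[
\omega_{ij}=\omega(\xi_i,\xi_j),\qquad \Omega=\omega_{12}+\omega_{13}+\omega_{23}.
\]

\begin{lemma}\label{Lplane}
Let $a\in W_t$ be a homogeneous cocycle with $\ell\ne0$. Suppose that $\Psi(\omega,a)$ vanishes whenever its four arguments lie in a plane. Then $9t^2+7=0$ and $a$ has degree three. Moreover, on some plane where $\omega\neq0$,
\begin{equation}
\ell=X(\xi_1)\,\omega_{23}+X(\xi_2)\,\omega_{13} \label{exc}
\end{equation}
with a non-zero linear form $X$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lcoc}, $\ell=\ell_q$ with $r\geq2$. Restrict everything to the plane spanned by two covectors with $\omega(\xi,y)D(\xi,y)\neq0$. On this plane $J=0$. Abbreviate $D(y)=D(z,y)$ and $N(x,y)=\partial_xD(y)-\partial_yD(x)$. The part of $\Psi(\omega,a)$ of degree $r-1$ in $z$ gives
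\begin{equation}\label{theta}
\begin{split}
\cyc\Bigl(&p\,\omega(\xi_1,z)\,\partial_{\xi_1}N(\xi_2,\xi_3)-p\,\omega(\xi_1,\xi_2+\xi_3)\,N(\xi_2,\xi_3)\\
&+2\omega_{23}\bigl(p'\partial_{\xi_1}D(\xi_2+\xi_3)+p\,\partial_{\xi_2+\xi_3}D(\xi_1)\bigr)\Bigr)=0 .
\end{split}
\end{equation}

Suppose first that $s\geq2$. Then $R=r$, $e=0$ and
\[
e'(x,y)=D(\xi,x)+D(\xi,y)-D(\xi,x+y)\neq0 .
\]
Since $r\geq2$, Lemma \ref{Lcoc} forces $t=0$. Equation (\ref{top}) reads $\varphi(x)e'(z,y)=\varphi(y)e'(z,x)$ with $\varphi=\omega(\xi,\cdot)$. As $e'$ is symmetric, it is proportional to $\varphi(x)\varphi(y)$ for each $\xi\neq0$. Setting $x=y$ shows that $s=2$ and $D(\xi,y)=\psi(\xi)\omega(\xi,y)^2$. Now evaluate (\ref{theta}) at $(\xi_1,\xi_2,\xi_3)=(z,w,-w)$. The first of the three cyclic terms is zero. The other two are
\[
\omega(z,w)^3\bigl((r+6)\psi\pm(r-1)\partial_w\psi\bigr).
\]
Hence $\psi=0$, a contradiction.

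So $s=1$, and $N(x,y)=\kappa(z)\omega(x,y)$ for some polynomial $\kappa$. Take the part of (\ref{theta}) that is quadratic in $\xi_1=y$. Using $\omega_{23}\xi_1+\omega_{31}\xi_2+\omega_{12}\xi_3=0$ and $p+p'=2$, we obtain
\begin{equation}
p\,\omega(y,z)\,\partial_y\kappa=4\,\partial_yD(y). \label{kap}
\end{equation}
At $y=z$ this gives $D(z,z)=0$. Therefore $D(z,y)=\psi(z)\omega(z,y)$, where $\psi$ has degree $r-1\geq1$, and $\kappa=(r+1)\psi$. Now (\ref{kap}) reduces to $p(r+1)+4=0$. In particular $p\neq0$ and $t\neq0$. If $r\geq3$, then $e'=0$ by Lemma \ref{Lcoc}, which contradicts (\ref{top2}). Thus $r=2$ and $9t^2+7=0$. Finally, $X=\psi$ is linear and $q(\xi,y)=X(\xi+y)\omega(\xi,y)$, which gives (\ref{exc}).
\end{proof}

Two kinds of cocycles pass this first obstruction. The next lemma excludes them at the following order.

\begin{lemma}\label{Lsecond}
Let $a\in W_t$ be a non-zero homogeneous cocycle with $\Psi(\omega,a)=0$. Then $a$ has degree three, and either $t=0$ and $\ell=0$, or $9t^2+7=0$ and $\ell\neq0$. In neither case is there a homogeneous $a'\in W_t$ of degree five, possibly zero, such that
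\begin{equation}
\delta a'=\delta(\Omega a),\qquad\Psi(\omega,a')=0. \label{second}
\end{equation}
\end{lemma}
\begin{proof}
If $\ell\neq0$, the first assertion follows from Lemma \ref{Lplane}. If $\ell=0$, then $a=J$ is a trivector, and (\ref{top}) at $z=x$ gives $18t\,\varphi(x)j(x,y)=0$. Hence $t=0$. Now suppose that $a'$ exists. Cocycles of degree five are coboundaries, so $a'=\Omega a+\delta c$.

Let $t=0$ and $a=J$. Since $(\Omega J)^*=\Omega J$, both $\Omega J$ and $\delta c$ belong to $W_0$. On every plane $\Omega J$ vanishes, so Lemmas \ref{Lcoc} and \ref{Lplane} give $\delta c=0$. For $a'=\Omega J$ we have
\[
G(z;x,y)=2\omega(z,x+y)J(z,x,y),\qquad H(x,y;z)=2a'(x,z,y).
\]
With $j(x,y)=J(\xi,x,y)$ this gives $\hat G(\xi;x,y)=2\varphi(x+y)j(x,y)$ and $K(z,x)=2\varphi(x)j(z,x)$. At $z=x$, equation (\ref{top}) becomes $\varphi(x)\varphi(x+2y)j(x,y)=0$. This is impossible, since all three factors are non-zero polynomials in $\xi,x,y$.

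Let $9t^2+7=0$, and restrict to the plane of Lemma \ref{Lplane}. The conditions $a'\in W_t$ and $\Psi(\omega,a')=0$ are linear and invariant under $SL_2$. Moreover, $\Omega a$ lies in the isotypic component of the two-dimensional representation. We may therefore project $c$ to this component. By the Clebsch--Gordan rule we then have
\[
c=\omega_{12}^2\bigl(X'(\xi_1)+X''(\xi_2)\bigr)
\]
with linear forms $X'$ and $X''$. On triples with $\xi_1+\xi_2+\xi_3=0$ one has $\omega_{12}=\omega_{23}=\omega_{31}=\Omega$, and so
\begin{equation}
a'=\omega_{12}^2\bigl((uX+X')(\xi_1-\xi_2)+(vX+X'')(\xi_2-\xi_3)\bigr). \label{zs}
\end{equation}
On such triples, therefore, the antisymmetric part of $a'$ vanishes, and its $\ell$-part equals $\omega_{12}^2Z(\xi_3)$ for a linear form $Z$. The value of $\Psi(\omega,a')$ at $(z,\xi_1,\xi_2,\xi_3)=(-y,y,w,-w)$ involves only triples with zero sum. Its three cyclic terms are zero and
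\[
\omega(y,w)^3\bigl((p+2p')Z(y)\pm(3p-2p')Z(w)\bigr).
\]
Since $p+2p'=3(1-t^2)\neq0$, we get $Z=0$. Then (\ref{zs}) gives $X'=-uX$ and $X''=-vX$.

Return to arbitrary triples in the plane. The polynomial $\Omega a$ has degree at most two in each argument. Hence the parts of $a'(\xi,x,x)$, $a'(x,\xi,x)$ and $a'(x,x,\xi)$ that are cubic in $\xi$ come from $\delta c$. They are
\[
-2X'(\xi)\,\omega(\xi,x)^2,\qquad0,\qquad2X''(\xi)\,\omega(\xi,x)^2 .
\]
Now (\ref{I2}) for $a'$ requires $u^2+v^2=0$, that is, $t^2=-1$. This is a contradiction.
\end{proof}

\section{Associator dependent algebras}\label{sec:main}
We now return to star products. Below, $U$ is a relatively compact coordinate ball, so that each operator has finite order on $U$. Whenever $[\,,]$ does not vanish on $U$, we denote by $Q_m$ its first non-zero coefficient there.

\begin{lemma}\label{Llocal}
Let (\ref{N}) hold on $U$, and let $Q_m$ be a nowhere vanishing bivector. Assume that $m=1$ or $9t^2+7\neq0$. Then $A=0$ on $U$.
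\end{lemma}
\begin{proof}
Suppose not, and let $A_k$ be the first non-zero coefficient of $A$ on $U$. At a given point let $\omega$ be the symbol of $Q_m$ and $a\in W_t$ the principal symbol of $A_k$. The pentagon identity at order $\lambda^k$ gives $\delta a=0$. Identity (\ref{four}) at order $\lambda^{k+m}$ gives $\Psi(\omega,a)=0$. By Lemma \ref{Lsecond}, $A_k$ has order three, and $t=0$ or $9t^2+7=0$.

The operator $\Pi(Q_m,A_k)$ has order at most five. The part of degree five of its symbol is
\begin{equation}
\Bigl(\sum_{1\leq i<j\leq4}\omega_{ij}\Bigr)\delta a-\delta(\Omega a)=-\delta(\Omega a). \label{five}
\end{equation}
In each of the two cases we shall produce a solution of (\ref{second}) at a point where $a\neq0$, contrary to Lemma \ref{Lsecond}.

Let $9t^2+7=0$, so that $m=1$. Since $A_1=0$, the operator $A_2$ has order at most three, and so does $L_2$. The symbol of $L_2$ is $\ell_q$, where $q$ is the symbol of $Q_2$. Hence $Q_2$ also has order at most three. The pentagon identity at order $\lambda^{k+1}$ reads
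\[
\delta A_{k+1}=-\Pi(Q_1,A_k).
\]
Identity (\ref{four}) at order $\lambda^{k+2}$ consists of terms formed from $Q_1$ and $A_{k+1}$, and of terms formed from $Q_2$ and $A_k$. The latter have order at most six. If $A_{k+1}$ had order greater than five, its principal symbol would thus be a cocycle annihilated by $\Psi(\omega,\cdot)$. Lemma \ref{Lsecond} excludes this. So the order is at most five, and by (\ref{five}) the part of degree five of the symbol of $A_{k+1}$ satisfies (\ref{second}).

Let $t=0$. Then $A=Y+S$ with $S=L+L^*$, and $A_k=Y_k$ by Lemma \ref{Lsecond}. The opposite product has associator $Y-S$. Subtracting the pentagon identities of the two products, we get
\[
\Pi(\circ,S)+\Pi([\,,],Y)=0 .
\]
Also, by (\ref{GH}), identity (\ref{four}) now involves $S$ but not $Y$. Suppose that $S_i$ is the first non-zero coefficient of $S$, and that either $i<k+m$, or $i=k+m$ and $S_i$ has order greater than five. Then the principal symbol of $S_i$ is a cocycle in $W_0$ annihilated by $\Psi(\omega,\cdot)$, and $\ell\neq0$ at some point. This contradicts Lemma \ref{Lplane}. Hence $S=\mathcal{O}(\lambda^{k+m})$, and $S_{k+m}$ has order at most five. By (\ref{five}), the part of degree five of its symbol satisfies (\ref{second}).
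\end{proof}

Where $P$ vanishes identically, the commutator may begin with an operator of higher order. The next lemma rules this out. Its Lie-admissible case is contained in Kirillov's theorem on local Lie algebras \cite{Kir}, and we include a short proof.

\begin{lemma}\label{Lbiv}
Let (\ref{N}) hold on $U$ with real $t$, and let the algebra be Lie-admissible or third power associative. Then $Q_m$ is a bivector.
\end{lemma}
\begin{proof}
Otherwise the principal symbol $q$ of $Q_m$ is, at some point, a non-zero polynomial of degree at least three. Thus $r\geq2$.

In the Lie-admissible case $\cyc q(\xi_1,\xi_2)q(\xi_1+\xi_2,\xi_3)=0$. The terms of degree $2r-1>r$ in $\xi_1=\xi$ give
\[
D(\xi,x)\,\partial_xD(\xi,y)=D(\xi,y)\,\partial_yD(\xi,x).
\]
The two sides are non-zero and have degrees $s+1$ and $s$ in $x$, which is absurd.

In the third power associative case $0=\cyc\ell_q=\cyc q(\xi_1+\xi_2,\xi_3)$. Put $g_\sigma(y)=q(\sigma-y,y)$, so that $g_\sigma(\sigma-y)=-g_\sigma(y)$. The last equation says that $g_\sigma$ is additive, and hence linear. Also $g_\sigma(\sigma)=0$, so $q$ vanishes on parallel covectors. Choose a plane on which $q\neq0$, with an area form $\omega$. On this plane $q(\xi,y)=\psi(\xi+y)\omega(\xi,y)$, and so $D=\psi(\xi)\omega(\xi,y)$.

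By (\ref{N}), the first non-zero coefficient of $A$ is $A_m$, with principal symbol $a=u\ell_q+v\ell_q^*$. So (\ref{four}) gives $\Psi(q,a)=0$. From $\cyc\ell_q=0$ and (\ref{ee}) we find
\[
e'(z,\xi)=-e(z,\xi)-e(\xi,z)=-(r-1)\psi\,\omega(\xi,z).
\]
Then (\ref{top2}) yields $0=p(r+2)+3(1-t^2)(r-1)=4r-1+9t^2$. This is impossible for real $t$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Tmain}
Let a DQA satisfy (\ref{I}) with $\alpha_1\neq\alpha_3$.\\
(a) The associator vanishes on the support of $P$, and the bracket is Poisson-Lie.\\
(b) Suppose that the $\alpha_i$ are real, and that either $\alpha_1+\alpha_2+\alpha_3\neq0$ or the DQA is Lie-admissible. Then the DQA is associative.\\
In particular, every alternative, right or left alternative, right- or left-symmetric, or anti-flexible DQA is associative.
\end{theorem}
\begin{proof}
Lemma \ref{Lnormal} gives (\ref{N}). By Lemma \ref{Llocal} with $m=1$, the associator vanishes wherever $P\neq0$, and by continuity on the support of $P$. The Jacobiator is a non-zero multiple of $Y_2$. So it vanishes on this support, and trivially outside it.

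Under the assumptions of (b), $t$ is real and the algebra is third power associative or Lie-admissible. Suppose that $A\neq0$. Choose $U$ on which the symbol of some coefficient of $A$ is nowhere zero. By (\ref{N}), the commutator does not vanish on $U$. By Lemma \ref{Lbiv}, its first coefficient $Q_m$ is a bivector. On a smaller ball where $Q_m$ has no zeros, Lemma \ref{Llocal} gives $A=0$. This is a contradiction.
\end{proof}

Part (a) alone gives associativity if $P$ is non-zero on a dense set, or if the $C_r$ vanish on every open set where $P$ does. These conditions cover the two situations of \cite{VO}. The assumption $\alpha_1\neq\alpha_3$ cannot be dropped for any $P\neq0$. Indeed, the two-term product is flexible, while its associator $\lambda^2B_2$ has the non-zero principal symbol
\begin{equation}
\omega_{13}(\omega_{12}-\omega_{23}). \label{Bsym}
\end{equation}
This product is also Lie-admissible when $P$ is Poisson-Lie.

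The same lemmas apply to cubic identities that cannot be written in terms of the associator alone.

\begin{theorem}\label{Tcubic}
Let a DQA with $P\neq0$ satisfy a multilinear identity $F=0$ of degree three. Then either the two-term product of $P$ satisfies $F=0$, or the product $f\circ g+\kappa[f,g]$ is associative on the support of $P$ for some non-zero $\kappa\in\mathbb{C}$. If $P$ is not Poisson-Lie, then $F$ is a linear combination of $T$ and $L$ with permuted arguments.
\end{theorem}
\begin{proof}
Modulo the permutations of $T$ and $L$ and the double commutators, $F$ is a linear combination of $(f\circ g)\circ h$ and the three cyclic permutations of $[f,g]\circ h$. Substitute the unit for all arguments, and then for one argument at a time. Since $P\neq0$, all four coefficients vanish.

The permutations of $T$ span a two-dimensional irreducible $S_3$-module. Those of $L$ span such a module and the invariant $\cyc L$. The double commutators span such a module and the line of $Y$. Hence $F=0$ is equivalent to a system of identities, each of which is $\cyc L=0$, or $Y=0$, or
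\begin{equation}
\alpha T+\beta(L-L^*)+\gamma(B-Y)=0. \label{abc}
\end{equation}
If $Y=0$ occurs, then $P$ is Poisson-Lie. So the two-term product of $P$ satisfies the whole system unless (\ref{abc}) occurs with $\gamma\neq0$. Assume that it does.

Suppose that $\alpha=0$. Take the part of degree four of the symbol of (\ref{abc}) at order $\lambda^2$, and restrict it to a plane on which the symbol $\omega$ of $P$ is non-zero. By (\ref{Bsym}),
\[
\beta(\ell_q-\ell_q^*)+\gamma\,\omega_{13}(\omega_{12}-\omega_{23})=0
\]
for an antisymmetric $q$ of degree four. We may replace $q$ by its $SL_2$-invariant part. This part is a multiple of the symmetric polynomial $\omega_{12}^2$, and hence is zero. So $\gamma=0$, a contradiction.

Thus $\alpha\neq0$. Choose $\kappa$ with $\kappa^2=\gamma/\alpha$. The product $f\circ g+\kappa[f,g]$ defines a complex DQA with bivector $\kappa P$. By (\ref{dec}) and (\ref{abc}), it satisfies (\ref{N}) with $t=-\beta/(\alpha\kappa)$. Lemma \ref{Llocal} with $m=1$ shows that it is associative on the support of $P$, and then $P$ is Poisson-Lie. Consequently, if $P$ is not Poisson-Lie, neither $Y=0$ nor an identity with $\gamma\neq0$ can occur.
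\end{proof}

\section{Flexible algebras}\label{sec:flex}
Flexibility is compatible with every bracket. We show that for non-degenerate brackets violating the Jacobi identity, such as those of \cite{BBBS}, it leaves only two-term products. As usual, two star products are equivalent if they are intertwined by a series $1+\sum_{r\geq1}\lambda^rD_r$ of differential operators.

\begin{theorem}\label{Tflex}
Let $M$ be connected, and let $P$ be a real non-degenerate bivector that is not Poisson-Lie. A DQA with bivector $P$ is flexible if and only if its product is equivalent to
\begin{equation}
fg+\lambda P(\mathrm{d}f,\mathrm{d}g)+\sum_{r\geq2}\lambda^rP_r(\mathrm{d}f,\mathrm{d}g) \label{kok}
\end{equation}
for some bivectors $P_r$.
\end{theorem}
\begin{proof}
The products (\ref{kok}) have $L=0$, so they are flexible. Conversely, let $L=0$. Then every $[h,\cdot]$ is a derivation of $\circ$, and hence of $T$. Suppose that $T\neq0$. Its first non-zero coefficient $T_k$ is invariant under all vector fields $X_h=\{h,\cdot\}$. It is then also invariant under
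\[
X_gX_h-X_hX_g-X_{\{g,h\}}=\{g,h,\cdot\}.
\]

Take a point where the Jacobiator $J$ is non-zero. This requires $n=\dim M\geq4$. In coordinates centered at this point let $g=x$ and $h=\frac12y^2$, where $x$ and $y$ are linear functions. Both $X_h$ and $\{g,h,\cdot\}$ vanish at the point. Therefore the principal symbol $\tau$ of $T_k$ there is invariant under their linear parts
\[
\xi\mapsto P(y,\xi)\,y,\qquad\xi\mapsto J(x,y,\xi)\,y .
\]
Maps of the first kind span the symplectic Lie algebra $\mathfrak{sp}_n$ of $P$. Maps of the second kind are traceless. Such a map lies in $\mathfrak{sp}_n$ only if $J(x,y,\cdot)$ is a multiple of $P(y,\cdot)$. Evaluation on $x$ shows that this multiple is zero whenever $P(y,x)\neq0$. Since $J\neq0$, some map of the second kind lies outside $\mathfrak{sp}_n$.

The $\mathfrak{sp}_n$-module $\mathfrak{sl}_n/\mathfrak{sp}_n$ is irreducible, so $\tau$ is invariant under all of $\mathfrak{sl}_n$. For $n\geq4$ the group $SL_n$ is transitive on linearly independent triples. Hence $\tau$ is constant, and therefore zero. It follows that $T_k$ vanishes on the open set where $J\neq0$. The flows of the compactly supported fields $X_h$ preserve $T_k$. They act transitively on $M$, because $P$ is non-degenerate and $M$ is connected. So $T_k=0$, a contradiction.

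Thus $\circ$ is commutative and associative. The first non-zero correction to the pointwise product in $\circ$ is a symmetric cocycle, hence a coboundary, and can be removed by an equivalence. By induction we may assume that $f\circ g=fg$. Then $L=0$ says that every $Q_r$ is a biderivation.
\end{proof}

In particular, such a bivector has no flexible star product in which $C_2$ has the Moyal principal symbol $\frac12\omega_{12}^2$. Indeed, $\delta(\omega_{12}^2)\neq0$ would give $T_2\neq0$. For Weyl star products with monopoles, the failure of flexibility was found in \cite{BBBS} by a direct computation.

\section{Conclusions}
A linear relation between associators that goes beyond flexibility and Lie-admissibility forces associativity on the support of the bivector. For alternative, one-sided alternative, left- or right-symmetric and anti-flexible algebras it does so on the whole manifold. A bracket that violates the Jacobi identity admits no cubic identities other than those of Kokoris algebras. If the bracket is also non-degenerate and the manifold is connected, its flexible quantizations are all of the form (\ref{kok}) up to equivalence.

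Two questions are left open. The first is whether the extra assumptions in Theorem \ref{Tmain}(b) are needed. This concerns only open sets on which $P$ vanishes identically. The second is whether an identity of higher degree that fails for Kokoris algebras can be satisfied by a quantization of every bivector.

\end{document}
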